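# Harnack Inequalities for Kinetic Fokker–Planck Equations with Vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the weak and the strong Harnack inequality for kinetic Fokker–Planck equations whose measurable diffusion matrix is comparable to a bounded weight $\nu(t,x)$. The weight may vanish, even on an open dense set. Pointwise ellipticity is replaced by a geometric control condition along trajectories. We deduce a Liouville theorem and two-sided Gaussian bounds for large times. Examples show that there is no uniform modulus of continuity, that our weak Harnack exponent is optimal, and that control along straight lines is not enough.

## 1. Introduction

### 1.1. Problem Formulation

This article concerns the equation
$$\mathcal Tf:=\partial_tf+v\cdot\nabla_xf=\nabla_v\cdot(A\nabla_vf)+b\cdot\nabla_vf,\qquad z=(t,x,v)\in\mathbb R^{1+2d}.\tag{1.1}$$
The matrix $A(z)$, which need not be symmetric, and the vector $b(z)$ are measurable. For some $\Lambda\ge1$ and some Borel function $\nu:\mathbb R^{1+d}\to[0,1]$ they satisfy
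$$A(z)\xi\cdot\xi\ge\nu(t,x)|\xi|^2\quad\forall\xi\in\mathbb R^d,\qquad |A(z)|+|b(z)|\le\Lambda\,\nu(t,x).\tag{1.2}$$
The weight $\nu$ is the density of the medium that scatters the particles. In the vacuum $\{\nu=0\}$ the equation is free transport.

The De Giorgi–Nash–Moser theory of (1.1) was built for $\nu$ bounded below. Results on relaxation to equilibrium, in contrast, allow vacuum as long as every trajectory meets enough of the medium. We ask whether a condition of this kind also gives the pointwise theory, with no regularity of the coefficients or of the vacuum.

### 1.2. Contribution

The answer is positive. Our hypothesis (GC), stated in Subsection 1.3, requires that along any trajectory of duration one, the optical depth $\int\nu$ plus the total change of velocity is at least $\delta$. We write $P_R=B_{R^2}\times B_R$ and
$$\Omega=(0,8)\times B_{20}\times B_{20},\qquad Q^-=(2,3)\times P_1,\qquad Q^+=(6,7)\times P_1.$$
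Sub- and super-solutions are introduced in Definition 2.2.

**Theorem 1.1 (Weak Harnack inequality).** *Assume (1.2) and (GC) in $\Omega$. There is $C=C(d,\Lambda,\delta)$ such that every non-negative super-solution of (1.1) in $\Omega$ satisfies*
$$\sup_{1<t<3}\int_{P_2}f(t,x,v)\,dx\,dv\le C\inf_{Q^+}f.$$

**Theorem 1.2 (Harnack inequality).** *Under the same assumptions, every non-negative solution in $\Omega$ satisfies*
$$\sup_{Q^-}f\le C(d,\Lambda,\delta)\inf_{Q^+}f.$$

At large scales the vacuum is not seen. Set $\mathcal C_r=(-r^2,r^2)\times B_{r^3}\times B_r$ and, for $t>0$, $\mathsf E(z)=|x|^2/t^3+|v|^2/t$.

**Theorem 1.3 (Large scales).** *Assume $b=0$, and (1.2) and (GC) in $\mathbb R^{1+2d}$. There are $C,\alpha>0$, depending only on $d,\Lambda,\delta$, with the following properties.*

*(i) Solutions in $\mathcal C_R$ satisfy $\operatorname{osc}_{\mathcal C_r}f\le C(r/R)^\alpha\operatorname{osc}_{\mathcal C_R}f$ for $1\le r\le R$. In particular, bounded entire solutions are constant.*

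*(ii) Suppose also that $\inf\nu>0$, so that there is a fundamental solution $\Gamma$. Then*
$$\begin{aligned}\Gamma(z;0)&\le Ct^{-2d}e^{-\mathsf E(z)/C}&&\text{if }t\ge20,\\ \Gamma(z;0)&\ge C^{-1}t^{-2d}e^{-C\mathsf E(z)}&&\text{if }t\ge C(1+\mathsf E(z)).\end{aligned}$$

The constants in (ii) do not depend on $\inf\nu$, so the bounds pass to vanishing viscosity limits.

Three natural improvements of Theorems 1.1 and 1.2 are false.

**Proposition 1.4.** *Let $A=\nu I$ and $b=0$.*

*(i) There are weights $\nu_\varepsilon$ satisfying (GC) with $\delta=1/2$, and solutions $0\le f_\varepsilon\le2$ that are not equicontinuous in $Q^+$.*

*(ii) The left-hand side in Theorem 1.1 cannot be replaced by $\|f\|_{L^p(Q^-)}$ for any $p>1$.*

*(iii) There are weights $\nu_\varepsilon$ with optical depth at least $1/8$ along every straight trajectory of duration one in $\Omega$, and solutions $f_\varepsilon\ge0$ with $\sup_{Q^-}f_\varepsilon\ge c>0$ and $\inf_{Q^+}f_\varepsilon\to0$.*

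### 1.3. Control Condition on $\nu$

A *broken line* is a finite succession of moves of two kinds:

- a *flight* $(t,x,v)\to(t+h,x+hv,v)$, of duration $h\ge0$ and cost $\int_0^h\nu(t+s,x+sv)\,ds$;
- a *kick* $(t,x,v)\to(t,x,w)$, of duration $0$ and cost $|v-w|$.

Durations and costs add up. For $\delta\in(0,1]$, the condition in a given set reads:
$$\text{every broken line of duration }1\text{ contained in the set has cost at least }\delta.\tag{GC}$$

If $\nu$ is lower semi-continuous, the usual geometric control condition implies (GC). Indeed, suppose that every flight of duration one in $\overline\Omega$ has positive cost. If (GC) failed for all $\delta$, broken lines with costs tending to zero would converge uniformly to such a flight. By Fatou's lemma its cost would vanish.

Much rougher media are allowed. Let $K\subset\mathbb R$ be a $1$-periodic Cantor set of positive measure and $\nu=\mathbf 1_K(x_1-21t)$. In the frame of the medium, this describes a beam crossing a static laminate. Along a broken line in $\Omega$, the quantity $x_1-21t$ decreases at a speed between $1$ and $41$. Hence (GC) holds with $\delta=|K\cap[0,1]|/41$, although (1.1) is free transport on an open dense set.

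### 1.4. Invariances

Let $z_0\circ z=(t_0+t,\,x_0+x+tv_0,\,v_0+v)$. If $f$ solves (1.1) with $b=0$, then $f(z_0\circ(r^2t,r^3x,rv))$ solves an equation of the same form with the same $\Lambda$.

Take a broken line of duration one in the new variables, whose flights cost $I$ and whose kicks cost $J$. In the old variables it has duration $r^2$ and cost $r^2I+rJ$. If (GC) holds in $\mathbb R^{1+2d}$, this cost is at least $\lfloor r^2\rfloor\delta$. So for every $r\ge1$ the new weight satisfies (GC) with $\delta/2$. Nothing is inherited for $r<1$.

### 1.5. Further Remarks

For $\nu$ bounded below, local boundedness is due to Pascucci and Polidoro [18], and Hölder continuity to Wang and Zhang [19]. The Harnack inequality is due to Golse, Imbert, Mouhot and Vasseur [10]. Quantitative proofs and the weak Harnack inequality are in [12, 13], and a proof by Moser's method is in [6]. Gaussian bounds are obtained in [2, 15]. Weighted Kolmogorov equations have recently been studied by Nyström [17]. We know of no earlier Harnack inequality for a measurable weight that may vanish on a set of positive measure.

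Bernard and Salvarani [3] and Han-Kwan and Léautaud [14] characterised exponential relaxation for the linear Boltzmann equation by geometric control. Evans and Moyano [8] gave quantitative rates. Dietert, Hérau, Hutridurga and Mouhot [5] prove $L^2$ spectral gaps for a class that includes Fokker–Planck operators, when the weight is bounded below on a control domain. They also show that geometric control is not always needed for a gap. We do not claim that (GC) is necessary for a given weight.

The known proofs of the Harnack inequality meet three obstacles here.

First, a smooth cut-off produces an error in the vacuum, where the dissipation controls nothing. We build cut-offs from the cost of broken lines instead. They are related to the width functions of Alberti, Csörnyei and Preiss [1].

Second, the velocity can be changed only inside the medium. The trajectories of Guerand and Mouhot [13] suit this constraint, since they change velocity only at their two ends. We combine them with velocity averaging [7, 11] at two separate scales.

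Third, there are no estimates at small scales, and hence no covering argument. We conclude with the method of Bombieri and Giusti [4] and Moser [16].

### 1.6. Structure of the Article

Section 2 defines solutions and constructs the cut-offs. Section 3 proves a gain of integrability for the measure $\nu\,dz$, which gives local boundedness in Section 4. Section 5 contains a weak Poincaré inequality and a measure-to-pointwise estimate. The theorems are proved in Section 6, and Proposition 1.4 in Appendix A.

## 2. Weak Formulation

### 2.1. Notation

We put $d\mu=\nu(t,x)\,dz$. Suprema and infima are essential with respect to Lebesgue measure. The constants $C$, $c$ and those implied by $\lesssim$ depend on $d$ and $\Lambda$, and from Subsection 5.2 on also on $\delta$. We fix an even function $0\le\theta\in C_c^\infty(B_1)$ on $\mathbb R^d$ with unit mass, and set $\theta_\varepsilon=\varepsilon^{-d}\theta(\cdot/\varepsilon)$.

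We will use the following iteration lemma [9, Lemma 6.1].

**Lemma 2.1.** *Let $\phi\ge0$ be bounded on $[r_0,r_1]$, and suppose that $\phi(r')\le\frac34\phi(r)+M(r'-r)^{-\sigma}$ for $r_0\le r<r'\le r_1$. Then $\phi(r_1)\le C(\sigma)M(r_1-r_0)^{-\sigma}$.*

For an approximate identity $\zeta_j$ on $\mathbb R^{1+2d}$, the mollification
$$g_j(z)=\int g(z'\circ z)\,\zeta_j(z')\,dz'\tag{2.1}$$
commutes with $\mathcal T$ and with $\nabla_v$.

### 2.2. Weak Solutions

We call $\Phi:\mathbb R\to\mathbb R$ *admissible* if it is non-decreasing and $\Phi'$ is Lipschitz and piecewise $C^1$. Functions given on a half-line are extended affinely. As in [13], the chain rule is part of the definition of a sub-solution.

**Definition 2.2.** Let $f\in L^2_{\rm loc}$. Assume that $f(t,x,\cdot)\in H^1_{\rm loc}$ for almost every $(t,x)$ with $\nu(t,x)>0$, and that $\nu|\nabla_vf|^2\in L^1_{\rm loc}$. Then $f$ is a *sub-solution* if, for every convex admissible $\Phi$,
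$$\mathcal T\Phi(f)\le\nabla_v\cdot(A\nabla_v\Phi(f))+b\cdot\nabla_v\Phi(f)-\Phi''(f)\,A\nabla_vf\cdot\nabla_vf\tag{2.2}$$
in the sense of distributions. Products with $\nu$, $A$ or $b$ are zero where $\nu=0$. We call $f$ a *super-solution* if $-f$ is a sub-solution, and a *solution* if it is both.

A super-solution satisfies the reverse of (2.2) for concave admissible $\Phi$. If $f$ is a sub-solution and $\Phi$ is convex and admissible with $\Phi''$ compactly supported, then $\Phi(f)$ is a sub-solution.

**Remark 2.3.** Every distributional solution with $f,\nabla_vf\in L^2_{\rm loc}$ is a solution in this sense, as one sees with (2.1). We do not claim this when only $\sqrt\nu\,\nabla_vf\in L^2_{\rm loc}$. However, $A+\varepsilon I$ satisfies our assumptions with $\max(\nu,\varepsilon)$, $\Lambda+1$ and the same $\delta$. The inequalities of Theorems 1.1 and 1.2 are stable under weak convergence. They therefore also hold for all vanishing viscosity limits of non-negative solutions.

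### 2.3. Cut-off Functions

Let $U\Subset\Omega$ be open. Define $D_U(z)$ as the infimum of the costs of broken lines that start outside $U$ and end at $z$. Define $D_U^*(z)$ in the same way with broken lines that start at $z$ and end outside $U$. Both vanish outside $U$. For $r>0$ set
$$V_r=\{D_U\ge r\},\qquad V_r^*=\{D_U^*\ge r\}.$$

**Lemma 2.4.** *(i) Let $0<r<r'\le1$ and $L=(r'-r)^{-1}$. There is a measurable $\chi$ with*
$$\mathbf 1_{V_{r'}}\le\chi\le\mathbf 1_{V_r},\qquad|\nabla_v\chi|\le L,\qquad\mathcal T\chi\le L\nu.$$
*The same holds for $V^*$, with $-\mathcal T\chi\le L\nu$.*

*(ii) Assume (GC) in $\Omega$ and let $U=(t_1,t_2)\times P_{R+1}$. Then*
$$(t_1+1,t_2)\times P_R\subset V_\delta,\qquad(t_1,t_2-1)\times P_R\subset V^*_\delta.$$

*Proof.* (i) The cost of a broken line with a given pattern of moves is a Borel function of finitely many parameters. So $\{D_U<r\}$ is a countable union of projections of Borel sets, and $D_U$ is Lebesgue measurable. Appending one move gives, at every point,
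$$\begin{gathered}|D_U(t,x,v)-D_U(t,x,w)|\le|v-w|,\\ D_U(t+h,x+hv,v)\le D_U(t,x,v)+\int_0^h\nu(t+s,x+sv)\,ds.\end{gathered}$$
The function $\chi=\min(1,L(D_U-r)_+)$ satisfies the same inequalities with the costs multiplied by $L$. Integrate the second one against a non-negative test function, divide by $h$ and let $h\to0$. This gives $\mathcal T\chi\le L\nu$. For $D_U^*$ one adds the move at the beginning of the line.

(ii) Suppose that a broken line of cost less than $\delta$ starts outside $U$ and ends in $(t_1+1,t_2)\times P_R$. Its velocities lie in $B_{R+1}$. Since $R^2+R+1\le(R+1)^2$, every final portion of duration at most one lies in $U$. So the line lasts longer than one, and its final portion of duration one contradicts (GC). The second inclusion is symmetric. ∎

## 3. Integral Estimates

### 3.1. Velocity Averages

For $u\in L^1$ with compact support in $\Omega$, let
$$N(u)=\inf\big\{\|G\|_{L^1}+\|S\|_{\mathcal M}:\ \mathcal Tu=\nabla_v\cdot G+S\big\},\qquad[u]=N(u)+\int|\nabla_vu|\,d\mu.$$
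Here $G\in L^1$, $S$ is a finite measure, and both have compact support in $\Omega$. Both $N$ and $[\,\cdot\,]$ are seminorms. Integration in $(x,v)$ gives
$$\sup_t\Big|\int u(t,x,v)\,dx\,dv\Big|\le N(u).\tag{3.1}$$
If $\eta$ is smooth and $\mathcal T\eta=0$, the product rule gives
$$N(\eta u)\le\big(\|\eta\|_{L^\infty(\Omega)}+\|\nabla_v\eta\|_{L^\infty(\Omega)}\big)N(u).\tag{3.2}$$

We need the averaging lemma in the following form.

**Lemma 3.1.** *Let $u\in L^2$ have compact support in $\Omega$, and let $a=a(t,x)\in L^2\cap L^\infty$. For $0<\varepsilon\le1$,*
$$\Big|\int(a-\theta_\varepsilon*_xa)\,u\,dz\Big|\lesssim\varepsilon^{1/6}\big(\|a\|_{L^2}\|u\|_{L^2}+\|a\|_{L^\infty}N(u)\big).$$

*Proof.* In $L^2$, the function $a-\theta_\varepsilon*_xa$ is the sum of $a_\ell=(\theta_{\ell/2}-\theta_\ell)*_xa$ over $\ell=2^{-j}\varepsilon$, $j\ge0$. Fix $\ell$, put $\tau=\ell^{2/3}$ and
$$\psi(z)=\int_0^\infty e^{-s/\tau}a_\ell(t-s,x-sv)\,ds.$$
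Then $\psi$ is locally Lipschitz, $\mathcal T\psi+\psi/\tau=a_\ell$, and
$$|\psi|+|\nabla_v\psi|\lesssim(\tau+\tau^2/\ell)\|a\|_{L^\infty}\lesssim\ell^{1/3}\|a\|_{L^\infty}.$$
Take the Fourier transform $(t,x)\to(\sigma,k)$. Since $|\hat a_\ell|^2\lesssim\ell|k||\hat a|^2$,
$$\int_{B_{20}}|\hat\psi/\tau|^2dv=|\hat a_\ell|^2\int_{B_{20}}\frac{dv}{1+\tau^2(\sigma+v\cdot k)^2}\lesssim\frac{|\hat a_\ell|^2}{\tau|k|}\lesssim\ell^{1/3}|\hat a|^2.$$
Thus $\|\psi/\tau\|_{L^2(\Omega)}\lesssim\ell^{1/6}\|a\|_{L^2}$. If $\mathcal Tu=\nabla_v\cdot G+S$, then
$$\int a_\ell u\,dz=\frac1\tau\int\psi u\,dz+\int G\cdot\nabla_v\psi\,dz-\int\psi\,dS.$$
Insert the bounds and sum over $\ell$. ∎

The next lemma replaces the Sobolev inequality. It holds for every weight $0\le\nu\le1$. From now on,
$$\gamma=\frac1{d(6d+13)},\qquad\kappa=1+\frac\gamma2,\qquad n=\frac{2\kappa}{\kappa-1}.$$

**Lemma 3.2.** *If $0\le W\le1$ has compact support in $\Omega$, then $\mu(\{W=1\})\lesssim[W]^{1+\gamma}$.*

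*Proof.* Let $m>[W]$ and $r=(4\|\theta\|_{L^\infty}^2m)^\gamma$. If $r>1$, then $m\gtrsim1$ and the bound follows from $\mu(\Omega)\lesssim1$. Otherwise let $W_r=\theta_r*_vW$, so that
$$\int|W-W_r|\,d\mu\le rm.\tag{3.3}$$

Fix $w\in B_{21}$. Put $u=\theta_r(w-v)W$ and $\rho(t,x)=\int u\,dv=W_r(t,x,w)$. By (3.1) and (3.2),
$$\|u\|_{L^2}\lesssim r^{-d}m^{1/2},\qquad N(u)\lesssim r^{-d-1}m.$$
For $\varepsilon=r^{6d+12}$, (3.1) also gives
$$\theta_\varepsilon*_x\rho\le\|\theta\|_{L^\infty}^2(\varepsilon r)^{-d}m=\tfrac14.$$
Apply Lemma 3.1 with $a=\mathbf 1_F$, where $F=\{\rho>1/2\}$. Since $\varepsilon^{1/6}=r^{d+2}$,
$$\tfrac14|F|\le\int_F(\rho-\theta_\varepsilon*_x\rho)\,dt\,dx\lesssim r\big(|F|^{1/2}m^{1/2}+m\big).$$
Hence $|F|\lesssim rm$. Integrating in $w$ gives $|\{W_r>1/2\}|\lesssim rm$. Together with (3.3) this yields $\mu(\{W=1\})\lesssim rm\lesssim m^{1+\gamma}$. ∎

### 3.2. Energy Estimates

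**Lemma 3.3 (Energy estimate).** *Let $0\le\chi\le1$ be measurable with compact support in $\Omega$, and $|\nabla_v\chi|\le L$ with $L\ge1$. Let $\omega\ge0$ be bounded and let $\Phi$ be admissible. Assume one of the following:*

*$(+)$ $f$ is a sub-solution in $\Omega$, $\Phi$ is convex and $\mathcal T\chi\le\omega$;*

*$(-)$ $f$ is a super-solution in $\Omega$, $\Phi$ is concave and $-\mathcal T\chi\le\omega$.*

*Suppose that $u=\Phi(f)\ge0$, and set*
$$e=\nu|\Phi''(f)||\nabla_vf|^2,\qquad H=2\omega\chi u+3\Lambda L\nu\chi|\nabla_vu|.$$
*Then*
$$\int\chi^2e\,dz\le\int H\,dz,\qquad N(\chi^2u)\le3\int H\,dz.\tag{3.4}$$
*If moreover $(\Phi')^2\le K\Phi|\Phi''|$ almost everywhere on the range of $f$, with $K\ge1$, then*
$$[\chi^2u]+\int\chi^2e\,dz\lesssim M:=\int_{\{\chi>0\}}(\omega+KL^2\nu)\,u\,dz.\tag{3.5}$$

*Proof.* The mollifications (2.1) satisfy $\pm\mathcal T\chi_j\le\omega_j$ and $|\nabla_v\chi_j|\le L$. Along a subsequence, $\chi_j\to\chi$ and $\omega_j\to\omega$ boundedly and almost everywhere. Multiply (2.2), or its reverse, by $\chi_j^2$. Using (1.2) and $u\ge0$, and letting $j\to\infty$, we obtain
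$$\pm S+\chi^2e\le H,\qquad S:=\mathcal T(\chi^2u)-\nabla_v\cdot(\chi^2A\nabla_vu).$$
The distribution $S$ has compact support and $\langle S,1\rangle=0$. So $H\mp S$ is a non-negative measure of mass $\int H$ that dominates $\chi^2e$. It follows that $\int\chi^2e\le\int H$ and $\|S\|_{\mathcal M}\le2\int H$. Since $|\chi^2A\nabla_vu|\le H$, this proves (3.4).

Under the additional assumption, $\nu|\nabla_vu|^2\le Kue$. By Cauchy–Schwarz and (3.4),
$$\int H\le2M+3\Lambda M^{1/2}\Big(\int H\Big)^{1/2}.$$
As $\int H$ is finite, $\int H\lesssim M$. Finally, $\nu|\nabla_v(\chi^2u)|\le2L\nu\chi u+H$, which gives (3.5). ∎

**Lemma 3.4 (Gain of integrability).** *Let $U\Subset\Omega$ be open, $0<r<r'\le1$ and $L=(r'-r)^{-1}$. Every sub-solution in $\Omega$ satisfies*
$$\Big(\int_{V_{r'}}f_+^{2\kappa}\,d\mu\Big)^{1/\kappa}+\int_{V_{r'}}f_+^2\,dz\lesssim L^2\int_{V_r}f_+^2\,d\mu.\tag{3.6}$$
*Every super-solution in $\Omega$ with $\inf f>0$ satisfies, for $0<p<1$,*
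$$\Big(\int_{V^*_{r'}}f^{p\kappa}\,d\mu\Big)^{1/\kappa}\lesssim\frac{L^2}{(1-p)^2}\int_{V^*_r}f^p\,d\mu.\tag{3.7}$$

*Proof.* We treat both cases at once. In the first case put $p=2$, and in the second write $V$ for $V^*$. Let $g=f_+^p$. Take $\chi$ from Lemma 2.4 and $\omega=L\nu$.

Fix a smooth non-decreasing $\beta$, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Set
$$C_1=1+\frac{2p}{|p-1|}\sup_y|y\beta''(y)|,\qquad h_1(y)=C_1y+\beta(y),\qquad h_2(y)=C_1y.$$
For $k>0$ let $\Phi_i(s)=h_i(s_+^p/k)$, restricted in the second case to $s\ge\inf f$. These functions are admissible. With $y=s^p/k$ and $s>0$,
$$s\Phi_i'=p\,y\,h_i'(y),\qquad s^2\Phi_i''=p(p-1)\,y\,h_i'(y)+p^2y^2h_i''(y).$$
By the choice of $C_1$, the last term is at most half of the preceding one in absolute value. So $\Phi_i$ is convex for $p=2$ and concave for $p<1$, and
$$(\Phi_i')^2\lesssim|p-1|^{-1}\Phi_i|\Phi_i''|,\qquad\Phi_i\lesssim|p-1|^{-1}y.$$

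Apply (3.5) to both terms of $W=\chi^2\Phi_1(f)-\chi^2\Phi_2(f)=\chi^2\beta(g/k)$. We get
$$[W]\lesssim\frac Mk,\qquad M=\frac{L^2}{(p-1)^2}\int_{V_r}g\,d\mu.$$
Since $W=1$ on $V_{r'}\cap\{g\ge k\}$, Lemma 3.2 gives
$$\mu(V_{r'}\cap\{g\ge k\})\lesssim\min\big(1,(M/k)^{1+\gamma}\big).$$
Integrating against $k^{\kappa-1}dk$ yields $\int_{V_{r'}}g^\kappa d\mu\lesssim M^\kappa$. The second term in (3.6) is bounded by (3.1) and (3.5) with $\Phi(s)=s_+^2$. ∎

## 4. First Lemma of De Giorgi

The following bound does not use (GC). It controls $f$ also in the vacuum, in terms of its values in the medium.

**Lemma 4.1.** *Let $f$ be a sub-solution in $\Omega$, let $U\Subset\Omega$ be open and $0<r\le1$. Then*
$$\sup_{V_r}f\lesssim r^{-n}\int_Uf_+\,d\mu.$$

*Proof.* Let $0<\varrho<\varrho'\le1$, $L=(\varrho'-\varrho)^{-1}$ and $k>0$. Define
$$k_j=k(1-2^{-j}),\qquad\varrho_j=\varrho'-2^{-j}(\varrho'-\varrho),\qquad Y_j=k^{-2}\int_{V_{\varrho_j}}(f-k_j)_+^2\,d\mu.$$
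We have $(f-k_{j+1})_+^2\le(2^{j+1}/k)^{2\kappa-2}(f-k_j)_+^{2\kappa}$. So (3.6), applied to $f-k_j$, gives
$$Y_{j+1}\le C\,16^jL^{2\kappa}Y_j^\kappa.$$
If $Y_0\le cL^{-n}$ with $c$ small, induction shows that $Y_j\le16^{-j/(\kappa-1)}Y_0$. The second term in (3.6) then gives
$$\int_{V_{\varrho'}}(f-k)_+^2\,dz\lesssim4^jL^2k^2Y_j\longrightarrow0.$$
Thus $f\le k$ Lebesgue almost everywhere in $V_{\varrho'}$.

Write $\phi(\varrho)=\sup_{V_\varrho}f_+$. We have shown that $\phi$ is finite and that
$$\phi(\varrho')^2\lesssim L^n\int_{V_\varrho}f_+^2\,d\mu\le L^n\phi(\varrho)\int_Uf_+\,d\mu.$$
Young's inequality and Lemma 2.1 on $[r/2,r]$ finish the proof. ∎

## 5. Expansion of Positivity

In this section
$$U^-=(1,4)\times P_3,\qquad U^+=(5,7)\times P_2,\qquad\Omega_0=(\tfrac12,\tfrac{15}2)\times B_{16}\times B_{16}.$$

### 5.1. Weak Poincaré Inequality

We join a point of the medium in $U^-$ to a point of the medium in $U^+$ by a kick, a flight and a second kick. To obtain a Lipschitz test function, both endpoints must be mollified in $x$. This moves them into the vacuum, and Lemma 3.1 brings them back.

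**Proposition 5.1.** *Let $0\le u\le1$ have compact support in $\Omega$ and coincide in $\Omega_0$ with a sub-solution. Put*
$$m=\mu(\{u=0\}\cap U^-),\qquad E=\int_{\Omega_0}|\nabla_vu|\,d\mu.$$
*Then for $0<\varepsilon\le1$,*
$$m\int_{U^+}u\,d\mu\lesssim\varepsilon^{-42}E+\varepsilon\,(1+N(u)).$$

*Proof.* Let $Z_{t,x}=\{v:(t,x,v)\in U^-,\ u(t,x,v)=0\}$, and define
$$\begin{aligned}a^-&=\nu\,|Z_{t,x}|,&\tilde a^-&=\theta_{\varepsilon^6}*_xa^-,\\ a^+&=\nu\,\mathbf 1_{(5,7)\times B_4},&\tilde a^+&=\theta_{\varepsilon^{42}}*_xa^+.\end{aligned}$$
These functions are $\lesssim1$, and $\int\tilde a^-\,dt\,dx=m$. The function $\tilde a^-$ vanishes outside $(1,4)\times B_{10}$, and $\tilde a^+$ vanishes outside $(5,7)\times B_5$. Their integrals along lines,
$$X^\pm(z)=\int_{\mathbb R}\tilde a^\pm(s,x+(s-t)v)\,ds,$$
are smooth and $\lesssim1$. They satisfy $\mathcal TX^\pm=0$, and $|\nabla_vX^-|\lesssim\varepsilon^{-6}$ in $\Omega$.

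*Step 1: The flight.* Consider
$$\psi(z)=\int_{-\infty}^t\tilde a^-(s,x+(s-t)v)\,ds\ \int_t^\infty\tilde a^+(s,x+(s-t)v)\,ds.$$
If $\psi(z)\ne0$, then $z$ lies on a flight from $(1,4)\times B_{10}$ to $(5,7)\times B_5$. Thus $1\le t\le7$, $|x|\le10$ and $|v|\le15$. The same is true where $\tilde a^\pm X^\mp\ne0$ or $a^+X^-\neq0$.

So $\psi$ is a non-negative Lipschitz function with compact support in $\Omega_0$, and
$$\mathcal T\psi=\tilde a^-X^+-\tilde a^+X^-,\qquad\psi+|\nabla_v\psi|\lesssim\varepsilon^{-42}.$$
Testing (2.2) for $\Phi(s)=s$ against $\psi$ gives
$$\int\tilde a^+X^-u\,dz\le\int\tilde a^-X^+u\,dz+C\varepsilon^{-42}E.\tag{5.1}$$

*Step 2: The kick in the past.* Take $\eta=\eta(v)\in C_c^\infty(B_{16})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{15}$. Then $\tilde a^-X^+\lesssim\tilde a^-\eta$. Lemma 3.1, applied to $\eta u$, gives
$$\int\tilde a^-X^+u\,dz\lesssim\int a^-\eta u\,dz+\varepsilon(1+N(u)).$$
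For almost every $(t,x)$ with $a^-(t,x)>0$, Poincaré's inequality in $v$ yields
$$|Z_{t,x}|\int_{B_{16}}u\,dv\le\iint_{B_{16}\times B_{16}}|u(v)-u(w)|\,dv\,dw\lesssim\int_{B_{16}}|\nabla_vu|\,dv.$$
Hence
$$\int\tilde a^-X^+u\,dz\lesssim E+\varepsilon(1+N(u)).\tag{5.2}$$

*Step 3: The kick in the future.* Here the factor $X^-$ must be kept. By (3.2), $N(X^-u)\lesssim\varepsilon^{-6}N(u)$. Lemma 3.1 at the scale $\varepsilon^{42}$ gains $\varepsilon^7$, so
$$\int a^+X^-u\,dz\le\int\tilde a^+X^-u\,dz+C\varepsilon(1+N(u)).\tag{5.3}$$
For $5<t<7$, the substitution $y=x+(s-t)v$ gives
$$\int X^-(t,x,v)\,dv=\iint(t-s)^{-d}\,\tilde a^-(s,y)\,dy\,ds\ge6^{-d}m.$$
Let $\bar u(t,x)$ be the mean of $u$ over $v\in B_{16}$. By Poincaré's inequality in $v$, and since $u\ge0$,
$$\int a^+X^-u\,dz\ge6^{-d}m\int a^+\bar u\,dt\,dx-CE\ge cm\int_{U^+}u\,d\mu-CE.$$
Combining this with (5.1)–(5.3) proves the claim. ∎

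### 5.2. Measure-to-Pointwise Estimate

From here on we assume (GC) in $\Omega$.

**Lemma 5.2.** *Let $f\ge0$ be a super-solution in $\Omega$ with $m=\mu(\{f\ge1\}\cap U^-)>0$. Then*
$$\inf_{Q^+}f\ge\exp(-Cm^{-86}).$$

*Proof.* Let $h(s)=s-1-\log s$ for $0<s\le1$, and $h(s)=0$ for $s\ge1$. This function is convex and non-increasing. On $(0,1)$ we have $h''=s^{-2}$ and $h\ge(1-s)^2/2$. Therefore
$$(h')^2\le h'',\qquad(h')^2\le2hh''.$$
For $\lambda\ge4$ put $W=\lambda^{-1}h(f+e^{-\lambda})$. This is a convex admissible function of the sub-solution $-f$, and it is itself a sub-solution. Moreover $0\le W\le1$, and $W=0$ exactly where $f\ge1$.

Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega_0$. Apply (3.5) to $-f$, with $K=2$ and constant $\omega$. Here $e\ge\lambda\nu|\nabla_vW|^2$, so
$$N(\chi^2W)+\lambda\int_{\Omega_0}|\nabla_vW|^2\,d\mu\lesssim1.$$
Thus Proposition 5.1 applies to $u=\chi^2W$ with $E\lesssim\lambda^{-1/2}$. The choice $\varepsilon=\lambda^{-1/86}$ gives
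$$m\int_{U^+}W\,d\mu\lesssim\lambda^{-1/86}.$$
By Lemma 2.4, $D_{U^+}\ge\delta$ on $Q^+$. Lemma 4.1 now yields $\sup_{Q^+}W\lesssim m^{-1}\lambda^{-1/86}$.

Choose $\lambda=Cm^{-86}$ with $C$ large. Then $\lambda\ge4$, because $m\le|U^-|$, and $W\le1/2$ on $Q^+$. Since $h(s)\ge-1-\log s$, we obtain
$$f+e^{-\lambda}\ge e^{-1-\lambda/2}\ge2e^{-\lambda}\qquad\text{on }Q^+.\qquad∎$$

## 6. Harnack Inequalities and Large Scales

### 6.1. Harnack Inequalities

*Proof of Theorem 1.1.* By adding an arbitrarily small constant and normalising, we may assume $\inf_\Omega f>0$ and $\inf_{Q^+}f=1$. Lemma 5.2, applied to $e^{-\lambda}f$, gives
$$\mu(\{f\ge e^\lambda\}\cap U^-)\lesssim\lambda^{-1/86},\qquad\lambda>0.\tag{6.1}$$
Below, the sets $V_r^*$ are those of $U=U^-$, and $L=(r'-r)^{-1}$ with $0<r<r'\le1$.

*Step 1: Reverse Hölder inequality.* Let $q=(1+\kappa)/2$ and $p_j=q\kappa^{-j}$. Then $1<q<2$, and $p_j\le p_1<1$ for $j\ge1$.

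Given $J\ge1$, apply (3.7) successively with $p=p_{J-i}$ for $i=0,\dots,J-1$. At step $i$, increase the level by $2^{-i-1}(r'-r)$. The product of the constants is
$$\prod_{i=0}^{J-1}\big(C4^{i+1}L^2\big)^{\kappa^{-i}/p_J}\le(CL^n)^{1/p_J}.$$
So for every $p\in\{p_1,p_2,\dots\}$,
$$\|f\|_{L^q(V^*_{r'},\mu)}\le(CL^n)^{1/p}\|f\|_{L^p(V^*_r,\mu)}.\tag{6.2}$$

*Step 2: The Bombieri–Giusti argument.* Let $\phi(r)=\log_+\|f\|_{L^q(V_r^*,\mu)}$. This function is bounded and non-increasing. If $\phi=\phi(r)$ exceeds a large constant, there is $p=p_J\le1/2$ with
$$\frac{\log\phi}{86\kappa}\le p\phi\le\frac{\log\phi}{86}.$$
Split the integral at $f=e^{\phi/2}$. By Hölder's inequality, (6.1) and $1-p/q\ge1/2$,
$$\int_{V^*_r}f^p\,d\mu\lesssim e^{p\phi/2}+e^{p\phi}\phi^{-1/172}\le2e^{p\phi/2}.$$
Inserting this in (6.2) gives
$$\phi(r')\le\phi\Big(\frac12+\frac{86\kappa\log(CL^n)}{\log\phi}\Big).$$
The right-hand side is at most $\frac34\phi$ when $\phi\ge(CL^n)^{344\kappa}$. In the remaining cases we use $\phi(r')\le\phi(r)$. So in all cases
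$$\phi(r')\le\tfrac34\phi(r)+CL^{344\kappa n}.$$
Lemma 2.1 on $[\delta/8,\delta/4]$ yields
$$\int_{V^*_{\delta/4}}f^q\,d\mu\lesssim1.\tag{6.3}$$

*Step 3: From the medium to the vacuum.* Apply (3.5) with $\Phi(s)=s^{2-q}$ and the cut-off between the levels $\delta/4$ and $\delta/2$. By (6.3),
$$\int_{V^*_{\delta/2}}f^{-q}|\nabla_vf|^2\,d\mu\lesssim\int_{V^*_{\delta/4}}f^{2-q}\,d\mu\lesssim1.$$
Cauchy–Schwarz and (6.3) then give
$$\int_{V^*_{\delta/2}}(f+|\nabla_vf|)\,d\mu\lesssim1.$$
Now use (3.4) with $\Phi(s)=s$ and the cut-off $\chi$ between the levels $\delta/2$ and $\delta$. It shows that $N(\chi^2f)\lesssim1$. By Lemma 2.4, $\chi=1$ on $(1,3)\times P_2$, and (3.1) concludes the proof. ∎

*Proof of Theorem 1.2.* For $U=(1,3)\times P_2$, Lemma 2.4 gives $Q^-\subset V_\delta$. By Lemma 4.1 and Theorem 1.1,
$$\sup_{Q^-}f\lesssim\int_Uf\,dz\lesssim\inf_{Q^+}f.\qquad∎$$

### 6.2. Large Scales

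By Subsection 1.4, the preceding results hold uniformly around every point and at every scale $r\ge1$.

*Proof of Theorem 1.3 (i).* Apply Theorem 1.1 to $f-\inf_\Omega f$ and to $\sup_\Omega f-f$, and add the results. This gives $\operatorname{osc}_{Q^+}f\le(1-c)\operatorname{osc}_\Omega f$. Move the point $(\frac{13}2,0,0)$ to the origin and rescale. We obtain
$$\operatorname{osc}_{\mathcal C_{r/2}}f\le(1-c)\operatorname{osc}_{\mathcal C_{20r}}f,\qquad r\ge1.$$
The claim follows by iteration. ∎

For (ii) we use the following facts about uniformly elliptic coefficients [2, 10]. The Cauchy problem is well posed in $L^2(\mathbb R^{2d})$ and satisfies the energy identity. Its solution operator has a non-negative kernel $\Gamma(z;z')$ of unit mass in $(x,v)$. For $t>t'$ this kernel is continuous. It solves (1.1) in $z$ and the adjoint equation in $z'$.

*Proof of Theorem 1.3 (ii).* *Step 1: Upper bound.* We use Davies' method, as in [2]. By scaling it suffices to take $t=20$.

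Lemmas 2.4 and 4.1 give $|g(z)|\lesssim\|g\|_{L^2(z\circ\mathcal C_2)}$ for continuous solutions $g$ defined at all times after $t-3$. The analogous bound holds for the adjoint equation, because the map $(t,x,v)\to(-t,x,-v)$ preserves (GC). We apply it to $\Gamma(z;\cdot)$ at the origin, and then use duality and the bound at $z$. This gives
$$\Gamma(z;0)\lesssim\sup_{|s|<4}\|\Gamma(z;s,\cdot)\|_{L^2(B_8\times B_2)}\lesssim\sup_g\|g\|_{L^2(z\circ\mathcal C_2)}.$$
The last supremum is over solutions that start at a time $s\in(-4,4)$ from data of unit $L^2$ norm supported in $B_8\times B_2$.

For $\sigma\ge0$ and large $k$, let
$$\psi(\tau,y,w)=\sigma\min(k,\,|y-\tau w|+|w|).$$
Then $\mathcal T\psi=0$, and $|\nabla_w\psi|\le25\sigma$ for $|\tau|\le24$. The energy identity and (1.2) give
$$\frac d{d\tau}\int e^{2\psi}g^2\le2\Lambda^2\int|\nabla_w\psi|^2e^{2\psi}g^2\le C\sigma^2\int e^{2\psi}g^2.$$
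On the support of the data, $\psi\le C\sigma$. On $z\circ\mathcal C_2$, $\psi\ge\sigma(c\,\mathsf E(z)^{1/2}-C)$. Hence
$$\Gamma(z;0)\lesssim\exp\big(C\sigma^2+C\sigma-c\sigma\mathsf E(z)^{1/2}\big).$$
Take for $\sigma$ a small multiple of $\mathsf E(z)^{1/2}$.

*Step 2: Lower bound.* By Step 1, at time $t/2$ at least half of the mass lies in a set $\{\mathsf E\le C\}$. This set has volume $\lesssim t^{2d}$, so it contains a point $z_0$ with $\Gamma(z_0;0)\gtrsim t^{-2d}$.

Join $z_0$ to $z$ by the curve $(s,y(s),y'(s))$, with $y$ a cubic polynomial. Then $|y''|^2\lesssim(1+\mathsf E(z))/t$. Divide the curve at points $z_0,\dots,z_J=z$ into steps of duration $4r^2=t/(2J)$. We have
$$z_{j+1}=z_j\circ(4r^2,r^3x_j',rv_j'),\qquad|x_j'|+|v_j'|\lesssim r\sup|y''|\lesssim\Big(\frac{1+\mathsf E(z)}J\Big)^{1/2}.$$
Choose $J\lesssim1+\mathsf E(z)$ so that $|x_j'|+|v_j'|<1$. The assumption on $t$ ensures $r\ge1$.

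Apply Theorem 1.2 at the scale $r$, with $z_j$ at the centre of $Q^-$. Then $z_{j+1}$ lies in the copy of $Q^+$. The copy of $\Omega$ lies in positive times, because $\frac52r^2<t/2$. Thus $\Gamma(z_{j+1};0)\ge c\,\Gamma(z_j;0)$, and so $\Gamma(z;0)\gtrsim c^Jt^{-2d}$. ∎

## Appendix A. Counterexamples

We prove Proposition 1.4. It suffices to take $d=1$, since the examples can be extended as functions of $(t,x_1,v_1)$.

In each example $\sqrt\nu$ is Lipschitz in $x$, uniformly in $t$. The solution with bounded Lipschitz datum $f_0$ at time $t_0$ is then
$$f(t,x,v)=\mathbb E\,f_0(\mathsf X_{t-t_0},\mathsf V_{t-t_0}),$$
where $\mathsf B$ is a Brownian motion and
$$d\mathsf X_s=-\mathsf V_s\,ds,\qquad d\mathsf V_s=\sqrt{2\nu(t-s,\mathsf X_s)}\,d\mathsf B_s,\qquad(\mathsf X_0,\mathsf V_0)=(x,v).$$
This function is continuous, and Lipschitz in $(x,v)$. By Remark 2.3 it is a solution in our sense. Its mass $\int f\,dx\,dv$ is conserved. In particular, $\inf_{Q^+}f\le\int f_0$ when $f_0\ge0$.

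*Proof of (i).* Let $\nu_\varepsilon=\min(1,x^2/\varepsilon^2)$ for $6<t<\frac{13}2$, and $\nu_\varepsilon=1$ at other times. Then (GC) holds with $\delta=1/2$.

The function $g=1+e^{-t}\cos v$ solves the equation with $\nu=1$. Let $f_\varepsilon$ be the solution for $\nu_\varepsilon$ with the same datum at $t=0$. Duhamel's formula gives
$$|f_\varepsilon-g|(t,x,v)\le\int_0^t\mathbb P(|\mathsf X_s|<\varepsilon)\,ds.$$
Split the event according to whether $|\mathsf V_s|\le R$. By conservation of mass and Chebyshev's inequality,
$$\|f_\varepsilon-g\|_{L^1(\Omega)}\lesssim\varepsilon R+R^{-2}.$$
So $f_\varepsilon\to g$ in $L^1(\Omega)$.

On the other hand, the process started from $z_*=(\frac{13}2,0,0)$ stays at the origin for $s\le\frac12$. Hence $f_\varepsilon(z_*)=1+e^{-6}\ne g(z_*)$ for all $\varepsilon$. The family is therefore not equicontinuous at $z_*$. ∎

*Proof of (ii).* Let $\nu=0$ for $2<t<\frac52$ and $\nu=1$ otherwise, so that (GC) holds with $\delta=1/2$. Let $f=0$ for $t<2$. For $t\ge2$, let $f$ be the solution with a datum $f_0\ge0$ of unit mass supported in $(-\varepsilon,\varepsilon)^2$.

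The jump at $t=2$ is upward, so $f$ is a super-solution, and $\inf_{Q^+}f\le1$. For $2<t<\frac52$ it is freely transported. Thus $\|f\|_{L^p(Q^-)}\gtrsim\|f_0\|_{L^p}\to\infty$ as $\varepsilon\to0$, for every $p>1$. ∎

*Proof of (iii).* We build a chain of empty channels that a particle can follow through small deflections, but that no straight line can follow.

Let $\varepsilon\le1/20$. Write $s=\frac52-t$ and $I_k=[\frac k4,\frac{k+1}4)$ for $k\in\mathbb Z$. For $k=0,\dots,9$ let $w_k=\varepsilon^{4^{9-k}}$, so that $w_k=w_{k+1}^4$ for $k\le8$. For $s\in I_k$ with $0\le k\le9$, define
$$\nu_\varepsilon=\begin{cases}0&\text{if }s\ge\frac k4+w_k^2\text{ and }w_k^3\le x\le w_k,\\ 1&\text{if }s<\frac k4+w_k^2\text{ or }x\notin(\frac12w_k^3,2w_k),\end{cases}$$
and let $\sqrt{\nu_\varepsilon}$ be affine in $x$ in between. At all other times let $\nu_\varepsilon=1$.

A flight of duration one in $\Omega$ covers two consecutive intervals $I_k$, $I_{k+1}$ with $k\le8$. Suppose that its cost on $I_k$ is less than $1/8$. Then $k\ge0$, and the flight spends a time greater than $1/8$ in $\{0<x<2w_k\}$. Hence $|v|\le16w_k$, and on $I_{k+1}$ we have
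$$|x|\le10w_k\le\tfrac12w_{k+1}^3.$$
Its cost on $I_{k+1}$ is then $1/4$. So every such flight costs at least $1/8$.

Now start the process from $(\frac52,0,0)$. Suppose that $|\mathsf X|,|\mathsf V|\le w_k^4$ at time $s=k/4$, which is true for $k=0$. After a further time $w_k^2$, the pair $(\mathsf X/w_k^3,\mathsf V/w_k)$ is Gaussian, with bounded mean and a fixed non-degenerate covariance. So with conditional probability at least an absolute constant $c_0>0$,
$$w_k^3\le\mathsf X\le2w_k^3,\qquad-w_k\le\mathsf V\le0.$$
On this event the particle moves freely in $\{w_k^3\le x\le w_k\}$ until the end of $I_k$. At that time $|\mathsf X|,|\mathsf V|\le w_k$.

By induction, $|\mathsf X_{5/2}|,|\mathsf V_{5/2}|\le\varepsilon$ with probability at least $c_0^{10}$. Take a Lipschitz datum $f_0\ge\mathbf 1_{[-\varepsilon,\varepsilon]^2}$ at $t=0$, with mass $\lesssim\varepsilon^2$. The corresponding solution satisfies $\sup_{Q^-}f_\varepsilon\ge c_0^{10}$ and $\inf_{Q^+}f_\varepsilon\lesssim\varepsilon^2$. ∎

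## References

[1] G. Alberti, M. Csörnyei, D. Preiss. Structure of null sets in the plane and applications. *European Congress of Mathematics*, EMS, 2005.

[2] P. Auscher, C. Imbert, L. Niebel. Fundamental solutions to Kolmogorov–Fokker–Planck equations with rough coefficients: existence, uniqueness, upper estimates. arXiv:2403.17468.

[3] É. Bernard, F. Salvarani. On the exponential decay to equilibrium of the degenerate linear Boltzmann equation. *J. Funct. Anal.* 265, 2013.

[4] E. Bombieri, E. Giusti. Harnack's inequality for elliptic differential equations on minimal surfaces. *Invent. Math.* 15, 1972.

[5] H. Dietert, F. Hérau, H. Hutridurga, C. Mouhot. Quantitative geometric control in linear kinetic theory. arXiv:2209.09340.

[6] H. Dietert, C. Mouhot, L. Niebel, R. Zacher. Critical trajectories in kinetic geometry. arXiv:2508.14868.

[7] R. J. DiPerna, P.-L. Lions, Y. Meyer. $L^p$ regularity of velocity averages. *Ann. Inst. H. Poincaré Anal. Non Linéaire* 8, 1991.

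[8] J. Evans, I. Moyano. Quantitative rates of convergence to equilibrium for the degenerate linear Boltzmann equation on the torus. arXiv:1907.12836.

[9] E. Giusti. *Direct Methods in the Calculus of Variations*. World Scientific, 2003.

[10] F. Golse, C. Imbert, C. Mouhot, A. Vasseur. Harnack inequality for kinetic Fokker–Planck equations with rough coefficients and application to the Landau equation. *Ann. Sc. Norm. Super. Pisa Cl. Sci.* 19, 2019.

[11] F. Golse, P.-L. Lions, B. Perthame, R. Sentis. Regularity of the moments of the solution of a transport equation. *J. Funct. Anal.* 76, 1988.

[12] J. Guerand, C. Imbert. Log-transform and the weak Harnack inequality for kinetic Fokker–Planck equations. arXiv:2102.04105.

[13] J. Guerand, C. Mouhot. Quantitative De Giorgi methods in kinetic theory. *J. Éc. polytech. Math.* 9, 2022.

[14] D. Han-Kwan, M. Léautaud. Geometric analysis of the linear Boltzmann equation I. Trend to equilibrium. *Ann. PDE* 1, 2015.

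[15] A. Lanconelli, A. Pascucci, S. Polidoro. Gaussian lower bounds for non-homogeneous Kolmogorov equations with measurable coefficients. *J. Evol. Equ.* 20, 2020.

[16] J. Moser. On a pointwise estimate for parabolic differential equations. *Comm. Pure Appl. Math.* 24, 1971.

[17] K. Nyström. Weighted Kolmogorov equations: transfer estimates, local boundedness, and Harnack inequalities. arXiv:2609.21737.

[18] A. Pascucci, S. Polidoro. The Moser's iterative method for a class of ultraparabolic equations. *Commun. Contemp. Math.* 6, 2004.

[19] W. Wang, L. Zhang. The $C^\alpha$ regularity of weak solutions of ultraparabolic equations. *Discrete Contin. Dyn. Syst.* 29, 2011.
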